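# THE RANGE OF HILBERT-KUNZ MULTIPLICITIES OF EXTENDED REES ALGEBRAS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Eto and Yoshida compared the Hilbert-Kunz multiplicities of an ideal, its extended Rees algebra and its associated graded ring. We find the optimal form of their theorem: after division by the usual multiplicity, the closure of the set of possible triples is an explicit convex body, in every dimension. We also sharpen both of their bounds for the Rees algebra.

## INTRODUCTION

In what follows, $(A,\mathfrak m,k)$ is a Noetherian local ring of characteristic $p>0$ and dimension $d\ge2$, and $I$ is an $\mathfrak m$-primary ideal. We write $e(I)$ for its multiplicity and $e_{HK}(I)=\lim l(A/I^{[q]})/q^d$ for its Hilbert-Kunz multiplicity [11].

Three graded rings are attached to $I$: the Rees algebra $R=A[It]$, the extended Rees algebra $R'=A[It,t^{-1}]$, and $G=R'/t^{-1}R'$. We study the ratios
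$$a=\frac{e_{HK}(I)}{e(I)},\quad b=\frac{e_{HK}((t^{-1},It)R')}{e(I)},\quad g=\frac{e_{HK}(G)}{e(I)},\quad r=\frac{e_{HK}((I,It)R)}{e(I)}.$$
For $I=\mathfrak m$ the numerators are the Hilbert-Kunz multiplicities of the rings $A,R',G,R$. The two main theorems of Eto and Yoshida, together with the standard bound $a\ge1/d!$, read as follows.

**Fact** ([4, Theorems 1 and 2]). *Put $c(d)=\frac d2+\frac d{(d+1)!}$.*

1. $1/d!\le a\le b\le g\le 1$.
2. *If $I=\mathfrak m$, then $b\le r\le c(d)$.*

They asked when equalities hold. For maximal ideals of two-dimensional semigroup rings, they showed that $a=b$ forces $a=g$ [4, Proposition 5.7]. Goel, Koley and Verma [7] later computed the Hilbert-Kunz function of $(I,It)R$ in dimension one, and for parameter ideals of Cohen–Macaulay rings. Our concern is the following.

**Question.** *Which inequalities hold among these numbers besides those of the Fact?*

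For the first chain we give a complete answer. Let $\Delta_d$ be the set of $(a,b,g)\in\mathbb R^3$ such that $1/d!\le a\le g\le1$ and $b=(1-\theta)a+\theta g$ for some $\theta\in[0,1]$ with
$$\frac{(1+\theta)^d-d\theta^d-1}{d!-1}\Big(g-\frac1{d!}\Big)\le a-\frac1{d!}.$$
For $d=2$ the new condition is $(g-a)^3\le(g-\frac12)(g-b)^2$.

**Theorem 1.** *Fix $d\ge2$ and $p$.*

1. *The triple $(a,b,g)$ of any pair $(A,I)$ lies in $\Delta_d$.*
2. *These triples are dense in $\Delta_d$. This is already true for monomial ideals of $k[[x_1,\dots,x_d]]$, and for maximal ideals of complete local domains.*
3. *One has $a=b$ if and only if $a=g$.*

For the second chain, put
$$c_0(d)=\frac{2^{d+1}-2}{(d+1)!},\qquad \kappa(d)=\frac{c(d)-c_0(d)}{1-1/d!}.$$

**Theorem 2.** *For any pair $(A,I)$ the following hold.*

1. *$r\le c(d)-\kappa(d)(1-b)$. Every point of the boundary line with $1/d!\le b\le1$ is a limit of pairs $(b,r)$.*
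2. *Let $0\le s\le\frac{d+1}{2d}$, or let $d=2$ and $0\le s\le1$. Then*
$$r\ \ge\ \frac{2ds}{d+1}\,b+\frac{2\,(2^d-(1+s)^d)}{(d+1)!}.$$
*If $1/s$ is an integer, some ring attains equality.*

The value $s=\frac{d+1}{2d}$ shows that $b\le r$ is always strict, with a gap depending only on $d$. In dimension two we find the best gap.

**Theorem 3.** *If $d=2$, then $b+\frac13\le r\le\frac23(b+1)$. The first inequality is an equality whenever $I$ can be generated by three elements.*

This answers [4, Question 2.6]. We do not determine the optimal lower bound for $r$ at every value of $b$; see Question 6.5.

The proofs count lengths degree by degree, as in Trivedi's theory of density functions [15]. Meng and Mukhopadhyay [10] proved a monotonicity property for such functions. We use a related one, which comes from Sperner theory.

Section 1 collects the tools. Section 2 proves parts (1) and (3) of Theorem 1, and Section 3 proves part (2) with monomial ideals. Theorems 2 and 3 occupy Sections 4 and 5. Section 6 gives examples and best constants.

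## 1. PRELIMINARIES

We write $l$ for length and $q,q'$ for powers of $p$. We put $e=e(I)$, $h=1/d!$, $u=t^{-1}$, $\mathfrak N=(u,It)R'$, $c_0=c_0(d)$ and $\kappa=\kappa(d)$. Non-positive powers of an ideal are the unit ideal. Constants implied by $O(\cdot)$ do not depend on $q$ or on any running index.

**1.1. Reductions.** A flat local extension in which $\mathfrak m$ generates the maximal ideal preserves all our lengths. So we may assume that $A$ is complete, with algebraically closed coefficient field $k$. We fix a reduction $J=(x_1,\dots,x_d)$ of $I$ and an integer $n_1$ with $I^{n+n_1}\subseteq J^n$ for all $n$. As $\mathfrak mG$ is nilpotent, $e_{HK}(G)=e_{HK}(G_+,G)$.

On finite graded $R'$-modules $M$, both $e_{HK}(\mathfrak N,M)$ and
$$e_{HK}(G_+,M/uM)-e_{HK}(G_+,0:_Mu)$$
are additive, and they vanish when $\dim M\le d$. The same is true of $e_{HK}((I,It)R,-)$ on $R$-modules (cf. [17, (2.3)] and [4, Lemma 4.3]). This has two consequences.

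* Each of $e,ea,eb,eg,er$ is a sum over the $d$-dimensional primes $\mathfrak p$ of $A$. The summand is $l(A_{\mathfrak p})$ times the same number for the normalization of $A/\mathfrak p$.
* If $A$ is a domain, we may compute with finite birational graded extensions $\overline R,\overline{R'}$ and with $\overline{R'}/u\overline{R'}$, in place of $R,R',G$.

**1.2. Two auxiliary functions.** As in [13, 18], let
$$H(x)=\operatorname{vol}\Big\{y\in[0,1]^d:\sum y_i\le x\Big\}=\frac1{d!}\sum_{i=0}^d(-1)^i\binom di\max(x-i,0)^d .$$
Then $H(1)=h$ and $H(d)=1$. By Brunn's theorem on parallel sections of a convex body, $H'$ is log-concave. Hence
$$\frac{1-H(x)}{H'(x)}=\int_0^\infty\frac{H'(x+y)}{H'(x)}\,dy\quad\text{is non-increasing on }(0,d).\tag{1.2.1}$$

Define $w(x)=0$ for $-\infty\le x\le1$, $w(x)=2(x-1)$ for $1\le x\le2$, and $w(x)=x$ for $x\ge2$. We have $\int_0^dx\,dH=d/2$ and $\int_0^2(x-w)\,dH=(2^{d+1}-d-2)/(d+1)!$. Therefore
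$$\int_1^dw\,dH=c(d)-c_0=\kappa(1-h).\tag{1.2.2}$$

Let $S=k[X_1,\dots,X_d]$, $S_q=S/(X_1^q,\dots,X_d^q)$ and $\alpha_n=l([S_q]_n)$. Inclusion–exclusion gives
$$\alpha_n=q^{d-1}H'(x)+O(q^{d-2})\qquad\text{for } n=xq+O(1),\ 0\le x\le d.\tag{1.2.3}$$

**Lemma 1.3.** *If $M$ is a graded quotient of $S_q^{\oplus e}$, then $l(M_n)/\alpha_n$ is non-increasing for $0\le n\le d(q-1)$.*

*Proof.* Passing to an initial module reduces us to a quotient of $S_q$ by monomials. The monomials of $S_q$ form a product of chains, which has the normalized matching property ([8, 9]; see also [1]). This means that any $N$ of its monomials of degree $n+1$ have together at least $N\alpha_n/\alpha_{n+1}$ divisors of degree $n$. Apply this to the monomials that are nonzero in the quotient. □

We also need a uniform convergence theorem of Smirnov.

**Lemma 1.4** ([12, Section 3]). *Let $T$ be a reduced F-finite local ring of dimension $n$. Let $\mathfrak a,\mathfrak b$ be proper ideals, with $\mathfrak b$ of finite colength. There is a constant $C$ such that, for all $q,q'$,*
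$$\big|\,l(T/(\mathfrak a^{[q]}+\mathfrak b^{[qq']}))-q^ne_{HK}(\mathfrak a+\mathfrak b^{[q']})\big|\le Cq^{n-1}q'^{\,\dim T/\mathfrak a}.$$

## 2. PROOF OF THEOREM 1 (1) AND (3)

We start from the filtration by powers of $u$ used in [4, Theorem 2.1], but keep track of all its steps. Fix $q$. Let $L_j$ be the image in $G$ of $(It)^{[q]}R':u^j$, and let $L_\infty=\bigcup_jL_j$. Then
$$[L_j]_n=\big((I^{[q]}I^{n-q-j}\cap I^n)+I^{n+1}\big)/I^{n+1}.$$
In particular, $[L_j]_n=0$ for $n<q$, and $[L_j]_n=[L_\infty]_n$ for $j\ge n-q$. Also $L_0=G_+^{[q]}$ and $l(G/L_\infty)=l(A/I^{[q]})$. Filtering by powers of $u$ and of $I$, respectively, gives
$$l\big(R'/(u^i,(It)^{[q]})\big)=\sum_{j=0}^{i-1}l(G/L_j),\tag{2.0.1}$$
$$F_m:=l(I^{q+m}/I^{[q]}I^m)=\sum_{j\ge0}l([G/L_j]_{q+m+j}).\tag{2.0.2}$$

**Definition 2.1.** A *profile* is a non-increasing function $\lambda:[1,d)\to[0,\infty]$ such that, for each $x$, either $\lambda(x)\le x-1$ or $\lambda(x)=\infty$.

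**Proposition 2.2.** *For each large $q$ there are profiles $\lambda_\omega$ $(0\le\omega<1)$, piecewise constant in $\omega$, such that for all $j\ge0$ and $x\in[1,d)$,*
$$l([G/L_j]_{\lfloor xq\rfloor})=eq^{d-1}H'(x)\cdot\operatorname{meas}\{\omega:\lambda_\omega(x)>j/q\}+O(q^{d-2}).$$

*Proof.* Let $X_i$ act on $G$ as $x_it$. Then $G$ is a finite graded $S$-module of rank $e$. Choose a submodule $\Phi\cong S(-n_0)^{\oplus e}$ with $n_0\ge d$. For $q\ge n_0$ and $q\le n<dq$, put
$$\rho_j(n)=\frac{l([\Phi/\Phi\cap L_j]_n)}{e\,\alpha_{n-n_0}}.$$
Since $X_i^q\Phi\subseteq L_j$, this number lies in $[0,1]$, and it is non-increasing in $n$ by Lemma 1.3. It is also non-increasing in $j$, and constant for $j\ge n-q$. Hence
$$\lambda_\omega(x)=\tfrac1q\,\#\{j\ge0:\rho_j(\lfloor xq\rfloor)>\omega\}$$
is a profile. Moreover, $\lambda_\omega(x)>j/q$ exactly when $\omega<\rho_j(\lfloor xq\rfloor)$. Finally, $l([G/\Phi]_n)=O(q^{d-2})$ because $\dim G/\Phi<d$. The formula now follows from (1.2.3). □

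For a function $f(x,\lambda)$ we write
$$\langle f\rangle=\int_0^1\!\!\int_1^df(x,\lambda_\omega(x))\,dH(x)\,d\omega .$$
This average depends on $q$.

**Corollary 2.3.** *As $q\to\infty$,*
$$\langle\mathbf 1_{\lambda=\infty}\rangle\to a-h,\qquad\langle\min(\lambda,1)\rangle\to b-h,\qquad\langle\mathbf 1_{\lambda>0}\rangle\to g-h,$$
$$\langle w(x)-w(x-\lambda)\rangle\to r-c_0 .$$

*Proof.* The degrees $n<q$ contribute $l(A/I^q)\sim ehq^d$ to each $l(G/L_j)$. The degrees $n\ge dq$ contribute $O(q^{d-1})$, since $G/L_0$ vanishes above degree $dq+O(1)$. The first three limits follow from Proposition 2.2. For the first, take $j$ large. For the second, sum over $j<q$ and use (2.0.1). For the third, take $j=0$.

Counting by degree in $R$ gives
$$l(R/(I,It)^{[q]})=\sum_{m=0}^{q-1}l(I^m/I^{q+m})+\sum_{m=0}^{q-1}F_m+\sum_{m\ge0}F_m.\tag{2.3.1}$$
The first sum is asymptotic to $ec_0q^{d+1}$. By (2.0.2), the other two count $l([G/L_j]_n)$ twice if $q\le n-j<2q$, once if $n-j\ge2q$, and not at all otherwise. For $n=\lfloor xq\rfloor$, the sum of these weights over $j<q\lambda$ is $q(w(x)-w(x-\lambda))+O(1)$. □

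**Lemma 2.4.** *The set $\Delta_d$ is compact and convex. It is the convex hull of $(h,h,h)$ and the curve*
$$\gamma(\tau)=\big(H(1+\tau),\ H(1+\tau)+\min(\tau,1)(1-H(1+\tau)),\ 1\big),\qquad0\le\tau\le d-1.$$

*Proof.* The function $P(\tau)=(H(1+\tau)-h)/(1-h)$ is an increasing bijection from $[0,d-1]$ to $[0,1]$. On $[0,1]$ it is the polynomial in the definition of $\Delta_d$. Put $\psi(y)=(1-y)\min(P^{-1}(y),1)$. Apart from the point $(h,h,h)$, the set $\Delta_d$ is given by
$$h\le a\le g\le1,\qquad g>h,\qquad0\le b-a\le(g-h)\,\psi\Big(\frac{a-h}{g-h}\Big).$$
So it is the cone with vertex $(h,h,h)$ over its slice $g=1$.

At $y=P(\tau)$, the derivative of $\psi$ is $\frac{1-H(1+\tau)}{H'(1+\tau)}-\tau$ for $\tau<1$, and $-1$ for $\tau>1$. By (1.2.1), $\psi$ is concave. Since $\psi(0)=\psi(1)=0$, the slice is the convex hull of its upper boundary, which is $\gamma$. □

The *threshold* of a profile $\lambda$ is $\tau=\sup\{x-1:\lambda(x)=\infty\}$, with $\sup\emptyset=0$. If $x\ge x'>1+\tau$, then $\lambda(x)\le\lambda(x')\le x'-1$. Hence
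$$\lambda=\infty\ \text{ on }[1,1+\tau),\qquad\lambda\le\tau\ \text{ on }(1+\tau,d).\tag{2.4.1}$$

*Proof of Theorem* 1 (1). To a profile $\lambda$ with threshold $\tau$, attach the point
$$(a_\lambda,b_\lambda,g_\lambda)=(h,h,h)+\int_1^d\big(\mathbf 1_{\lambda=\infty},\ \min(\lambda,1),\ \mathbf 1_{\lambda>0}\big)\,dH .$$
By (2.4.1), $a_\lambda=H(1+\tau)$ and $b_\lambda-a_\lambda=\theta(g_\lambda-a_\lambda)$ for some $0\le\theta\le\min(\tau,1)$. Since $a_\lambda\le g_\lambda\le1$, we get
$$P(\theta)(g_\lambda-h)\le P(\tau)(1-h)=a_\lambda-h.$$
So this point lies in $\Delta_d$. By Corollary 2.3, $(a,b,g)$ is a limit of averages of such points. Lemma 2.4 finishes the proof. □

*Proof of Theorem* 1 (3). If $a=g$, then $a=b$ by (1). Conversely, assume $a=b$. By 1.1 we may suppose that $A$ is a complete domain with algebraically closed residue field. Then $R'$ is an F-finite domain.

The numbers $l(G/L_j)-l(A/I^{[q]})$ are non-negative. By (2.0.1) and the assumption, their sum over $j<q$ is $o(q^{d+1})$. So is their sum over $j<q/q'$, for fixed $q'$. Using (2.0.1) again, we obtain
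$$e_{HK}(uR'+\mathfrak N^{[q']})=q'^{\,d}e_{HK}(I).$$

Apply Lemma 1.4 to the localization of $R'$ at its homogeneous maximal ideal, with $\mathfrak a=(u)$ and $\mathfrak b=\mathfrak N$. Divide by $q^{d+1}q'^{\,d}$ and let $q'\to\infty$. The Hilbert-Kunz multiplicity of $\mathfrak N$ in the $d$-dimensional ring $R'/u^qR'$ is $q\,e_{HK}(G)$. Thus $|e_{HK}(G)-e_{HK}(I)|\le C/q$ for every $q$, and $a=g$. □

## 3. HILBERT-KUNZ MULTIPLICITIES OF MONOMIAL IDEALS

We now prove Theorem 1 (2). Our invariants become volumes for monomial ideals, as is usual for semigroup rings (cf. [3] and [4, §5.3]).

Let $B=k[[x_1,\dots,x_d]]$, with maximal ideal $\mathfrak n$. Let $I$ be an $\mathfrak n$-primary ideal generated by monomials with exponents in a finite set $\mathcal E$. The subring $k+I$ is a complete local domain with maximal ideal $I$ and normalization $B$. By 1.1, its maximal ideal has the same $a,b,g,r$ as $I\subseteq B$. So it is enough to treat monomial ideals.

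Let $\nu$ be the concave, positively homogeneous function on $\mathbb R_{\ge0}^d$ for which $\{\nu\ge1\}$ is the Newton polyhedron of $I$. Then $e=d!\operatorname{vol}\{\nu<1\}$. With $\min\emptyset=\infty$, put
$$\lambda_I(y)=\min\{\nu(y)-\nu(y-\beta)-1:\ \beta\in\mathcal E,\ \beta\le y\}\ \ge0.$$
Any $y$ is a non-negative combination of $d$ vertices of a compact facet, with coefficient sum $\nu(y)$. If $\nu(y)\ge d$, one coefficient is at least $1$, so $\lambda_I(y)=0$.

**Lemma 3.1.** *With volumes and integrals taken in $\mathbb R^d_{\ge0}$,*
$$ea=\operatorname{vol}\{\lambda_I=\infty\},\qquad eb=\int\min(\lambda_I,1),\qquad eg=\operatorname{vol}\{\lambda_I>0\},$$
$$e(r-c_0)=\int\big(w(\nu)-w(\nu-\lambda_I)\big).$$

*Proof.* The first formula says that $e_{HK}(I)=l(B/I)$.

The monomials of the normalization $\overline{R'}$ are the $x^yt^j$ with $\nu(y)-j\ge0$. Such a monomial lies outside $(u^i,(It)^{[q]})\overline{R'}$ exactly when
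$$\nu(y)-j<\min(i,\,q\lambda_I(y/q)).$$
Fix $y$. For $i=q$ there are $q\min(\lambda_I(y/q),1)+O(1)$ such $j$. For $i=1$ there is at most one. There is exactly one if $\lambda_I(y/q)\ge1/q$, and none if $\lambda_I(y/q)=0$. Since $\lambda_I$ is affine or infinite on each of finitely many polyhedral pieces, Riemann sums give the formulas for $b$ and $g$.

The monomials of $\overline R$ are those with $0\le j\le\nu(y)$. Put $z=(\nu-\lambda_I)(y/q)$. Then $x^yt^j$ lies in $(I,It)^{[q]}\overline R$ exactly when $j/q\in[0,z-1]\cup[1,z]$. This set has measure $w(z)$, so $er=\int(\nu-w(\nu-\lambda_I))$. Finally,
$$\int(\nu-w(\nu))=e\int_0^2(x-w(x))\frac{x^{d-1}}{(d-1)!}\,dx=ec_0.\qquad\square$$

**Example 3.2.** For $m\ge n\ge2$, let
$$I_{n,m}=(x_1^n,\dots,x_d^n)+x_1x_2\,\mathfrak n^{m-2}.$$
Here $\nu(y)=\frac1n\sum y_i$ and $e=n^d$. The function $\lambda_I$ is zero outside $[0,n)^d$. Inside this cube it is $\infty$ on the unit cubes belonging to monomials not in $I_{n,m}$, and $m/n-1$ elsewhere.

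Let $n\to\infty$ and $m/n\to1+\tau\le d$. Then $(a,b,g)$ tends to $(h,h,h)$ if $m=n$, and to $\gamma(\tau)$ if $m>n$. In both cases
$$r\to c_0+\int_1^{1+\tau}w\,dH+\int_{1+\tau}^d(w(x)-w(x-\tau))\,dH.\tag{3.2.1}$$

**Proposition 3.3.** *Let $m_1,\dots,m_s\ge n$. The average of the vectors $(a,b,g,r)$ of the ideals $I_i=I_{n,m_i}$ is a limit of such vectors of monomial ideals.*

*Proof.* Let $\mathcal E_i$ be the exponents of the displayed generators of $I_i$, and let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis. For a large integer $N$, put
$$v_0=N^s\varepsilon_2,\qquad v_i=N^i\varepsilon_1+N^{s-i}\varepsilon_2\quad(0<i<s),\qquad v_s=N^s\varepsilon_1.$$
Let $\phi_i$ be the linear map that sends $\varepsilon_1$ to $v_i$ and $\varepsilon_2$ to $v_{i-1}$, and fixes the other $\varepsilon_j$. Then
$$\phi_i=\operatorname{diag}(N^i,N^{s-i+1},1,\dots,1)\cdot(\mathrm{id}+O(1/N)),\qquad\det\phi_i\sim N^{s+1}.\tag{3.3.1}$$

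Let $K$ be the ideal with exponent set $\bigcup_i\phi_i(\mathcal E_i)$. The segment from $v_{i-1}$ to $v_i$ has slope asymptotic to $-N^{s-2i+1}$, so these segments form a convex polygonal line. Hence the cones $\phi_i(\mathbb R^d_{\ge0})$ subdivide the orthant, and $\nu_K(\phi_iy)=\frac1n\sum y_j$ for $y\ge0$.

**Claim.** *If $y$ has positive non-integral coordinates, then $\lambda_K(\phi_iy)=\lambda_{I_i}(y)$ for large $N$.*

An exponent of $K$ outside $\phi_i(\mathcal E_i)$ has first coordinate at least $N^{i+1}$ or second coordinate at least $N^{s-i+2}$. (This is the purpose of the factor $x_1x_2$.) By (3.3.1), it is not $\le\phi_iy$ for large $N$. For $\beta\in\mathcal E_i$, no coordinate of $y-\beta$ vanishes. So for large $N$ we have $\phi_i\beta\le\phi_iy$ if and only if $\beta\le y$. The claim follows.

Both sides of the claim vanish for $y\notin[0,n)^d$. Now apply Lemma 3.1 and bounded convergence on each cone. Each of the numbers $e,ea,eb,eg,er$ for $K$, divided by $N^{s+1}$, tends to the sum of the corresponding numbers for the $I_i$. All the $I_i$ have multiplicity $n^d$, so the assertion follows. □

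*Proof of Theorem* 1 (2). By Example 3.2 and Proposition 3.3, the closure of the set of monomial triples contains every finite average of points taken from $(h,h,h)$ and $\gamma$. By Lemma 2.4, it contains $\Delta_d$. □

## 4. PROOF OF THEOREM 2

We treat the upper bound first.

*Proof of Theorem* 2 (1). The inequality is equivalent to $r-c_0\le\kappa(b-h)$. By Corollary 2.3, it suffices to prove $\int_1^df\,dH\le0$ for every profile $\lambda$, where
$$f=w(x)-w(x-\lambda)-\kappa\min(\lambda,1).$$
The function $w$ is increasing with slopes at most $2$. By (1.2.2) and Chebyshev's integral inequality,
$$\int_1^d(w-\kappa)\,\chi\,dH\le0\quad\text{for every bounded non-increasing }\chi.\tag{4.0.1}$$

Suppose $d\ge5$. Then $\kappa>\frac52-\frac{62}{720}>2$. Hence $f\le(w-\kappa)\mathbf 1_{\lambda\ge1}$, and (4.0.1) applies.

For $d=2,3,4$ we have $\kappa=\frac23,\frac54,\frac{214}{115}$. Let $\tau$ be the threshold of $\lambda$. If $\tau\ge1$, then $w\ge2$ wherever $\lambda$ is finite. Hence $f\le(w-\kappa)\min(\lambda,1)$, and (4.0.1) applies again. If $\tau<1$, then (2.4.1) bounds $\int f\,dH$ by
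$$\Psi(\tau)=\int_0^\tau(2y-\kappa)H'(1+y)\,dy+(2-\kappa)\,\tau\,(1-H(1+\tau)).$$
We have $\Psi(0)=0$ and
$$\Psi'(\tau)=(2-\kappa)(1-H(1+\tau))-\kappa(1-\tau)H'(1+\tau).$$

* For $d=2$, this gives $\Psi=0$.
* For $d=3$, it gives $\Psi(\tau)=-\tau^2(3-2\tau)(4-3\tau)/24\le0$.
* For $d=4$, we have $H'\ge\frac16$ on $[1,2]$. So $\Psi(\tau)\le(2-\kappa)\tau-\frac\kappa6(\tau-\frac{\tau^2}2)\le(2-\frac{13}{12}\kappa)\tau\le0$.

This proves the inequality. The pairs $(b,r)$ of $I_{n,n}$ tend to $(h,c_0)$, while $I_{n,dn}$ gives $(1,c(d))$. Proposition 3.3 supplies the segment between these points. □

The lower bound rests on an elementary inequality.

**Lemma 4.1.** *If $Q$ is an $A$-module of finite length, then*
$$\sum_{n\ge1}l(J^nQ)\le\sum_{i=1}^d\sum_{n\ge1}l(x_i^nQ).$$

*Proof.* For each $n$, choose a $k$-basis of $J^nQ/J^{n+1}Q$ represented by elements $x^\beta z$ with $\sum\beta_i=n$ and $z\in Q$. Together these elements form a basis of $Q$. The left side is the sum of $\beta_1+\dots+\beta_d$ over this basis. On the other hand, $x_i^nQ$ contains all basis elements with $\beta_i\ge n$. □

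*Proof of Theorem* 2 (2). Put $N=\lfloor sq\rfloor$ and $Q=(I^{[q]}+I^{q+N})/I^{q+N}$. For $n\le N$, the module $x_i^nQ$ is a quotient of $(I^{[q]}+I^{q+N-n})/I^{q+N-n}$. Also $I^{n+n_1}\subseteq J^n$ and $l(Q)=O(q^d)$. So Lemma 4.1 gives
$$\sum_{m=0}^{N-1}l\Big(\frac{I^{[q]}I^m+I^{q+N}}{I^{q+N}}\Big)\le d\sum_{m=0}^{N-1}l\Big(\frac{I^{[q]}+I^{q+m}}{I^{q+m}}\Big)+O(q^d).$$
After filtering by powers of $I$, this reads
$$\sum_{n=q}^{q+N-1}\sum_{j=0}^{n-q}l([L_j]_n)\le d\sum_{n=q}^{q+N-1}(q+N-1-n)\,l([L_\infty]_n)+O(q^d).$$

Write $y=x-1$. Define $\eta=\min(\lambda,y)-d(s-y)\mathbf 1_{\lambda=\infty}$ for $y\le s$, and $\eta=0$ for $y>s$. Substitute $l([L_j]_n)=l(G_n)-l([G/L_j]_n)$ and use Proposition 2.2. We obtain
$$\langle\eta\rangle+o(1)\ \ge\ \int_0^s\big((d+1)y-ds\big)\frac{(1+y)^{d-1}}{(d-1)!}\,dy=-\frac{(1+s)^d-1-ds}{d!}.\tag{4.1.1}$$

Put $\Lambda=2ds/(d+1)$. We claim that every profile satisfies
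$$w(x)-w(x-\lambda)-\Lambda\min(\lambda,1)\ \ge\ \tfrac2{d+1}\,\eta.\tag{4.1.2}$$

* If $y\le s$ and $\lambda=\infty$, both sides equal $2y-\Lambda$.
* If $\lambda\le y\le s$, the claim is $(2-\Lambda)\lambda\ge\frac2{d+1}\lambda$. This holds because $s\le1$.
* If $y>s$ and $\lambda=\infty$, the left side is at least $2s-\Lambda\ge0$.
* If $y>s$ and $\lambda\le y$, the left side is at least $(1-\Lambda)\lambda$, and it equals $(2-\Lambda)\lambda$ when $d=2$. It is non-negative by the hypothesis on $s$.

Corollary 2.3, (4.1.1) and (4.1.2) now yield
$$r-\Lambda b\ \ge\ c_0-\Lambda h-\frac{2((1+s)^d-1-ds)}{(d+1)!}=\frac{2(2^d-(1+s)^d)}{(d+1)!}.$$
The statement on equality is the next example. □

**Example 4.2.** Let $s=1/m$. Let $A$ be the Segre product of $d-1$ copies of the $m$-th Veronese subring of $k[x,y]$, localized at its homogeneous maximal ideal, and let $I=\mathfrak m$. Then $G$ is the Segre product itself, $L_j=L_0$ for all $j$, and
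$$l(G_n)=(mn+1)^{d-1},\qquad l([L_0]_{q+n})=\min\{(m+1)(mn+1),\ m(q+n)+1\}^{d-1}.$$
Put $f(y)=\big((1+y)^{d-1}-((m+1)y)^{d-1}\big)/(d-1)!$. By (2.0.1) and (2.3.1),
$$b=h+\int_0^sf\,dy=\frac{(1+s)^{d-1}}{d!},\qquad r=c_0+\int_0^s2yf\,dy=\frac{2ds}{d+1}\,b+\frac{2(2^d-(1+s)^d)}{(d+1)!}.$$

## 5. PROOF OF THEOREM 3

Let $d=2$. The upper bound is Theorem 2 (1). For the rest, by 1.1 we may assume that $A$ is a complete normal domain with algebraically closed residue field. Write $J=(x,y)$. Then $A$ is free of rank $e$ over $B=k[[x,y]]$.

Gerstenhaber [6] proved that two commuting $n\times n$ matrices generate an algebra of dimension at most $n$. We need an approximate version for singular surfaces. The idea of slicing by powers of one element and taking determinants comes from the proofs of Barría–Halmos [2] and Wadsworth [16].

**Lemma 5.1.** *There are $\xi\in\mathfrak m$ and $\delta\ge0$ with the following property. Let $M$ be a module of finite length with $\mu$ generators and $\xi^NM=0$. If $U\subseteq H^2_{\mathfrak m}(A)$ is a submodule killed by $\operatorname{ann}M$, then $l(U)\le l(M)+N\mu\delta$.*

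*Proof.* By the local Bertini theorem [5, 14], some $\xi\in\mathfrak m$ lies outside $\mathfrak p^{(2)}$ for every prime $\mathfrak p\ne\mathfrak m$. Then $D=A/\xi A$ is reduced. Its normalization $\overline D$ is a finite product of discrete valuation rings. Put $\delta=l(\overline D/D)$.

Fix $j<N$ and write $\xi^jM=A^\mu/W$. The submodule $W\overline D\subseteq\overline D^\mu$ is free of rank $\mu$. It is therefore generated by $\mu$ general $k$-linear combinations of generators of $W$. Their determinant $f\in A$ kills $\xi^jM$ and is a non-zero-divisor on $D$. Moreover,
$$l(D/fD)=l(\overline D/f\overline D)=l(\overline D^\mu/W\overline D)\le l(\xi^jM/\xi^{j+1}M)+\mu\delta.$$

Since $f\xi^j\in\operatorname{ann}M$, the element $f$ kills $\xi^jU$. So the kernel of the surjection $\xi:\xi^jU\to\xi^{j+1}U$ lies in $0:_{H^2_{\mathfrak m}(A)}(\xi,f)\cong D/fD$. As $\xi^NU=0$, summing over $j<N$ proves the lemma. □

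*Proof of Theorem* 3. Put $E_n=l(A/(I^{[q]}+I^{q+n}))$. For a profile on $[1,2)$ we have
$$w(x)-w(x-\lambda)=2\min(\lambda,x-1),\qquad\min(\lambda,1)=\min(\lambda,x-1)+(2-x)\mathbf 1_{\lambda=\infty}.$$
By Proposition 2.2 and (2.0.2), up to $o(1)$,
$$\frac1{eq^3}\sum_{n=0}^{q-1}F_n=\langle\min(\lambda,x-1)\rangle,\qquad\frac1{eq^3}\sum_{n=0}^{q-1}E_n=\frac12+\langle(2-x)\mathbf 1_{\lambda=\infty}\rangle.$$
Since $c_0(2)=1$, Corollary 2.3 gives
$$r-b=1+\lim_{q\to\infty}\frac1{eq^3}\sum_{n=0}^{q-1}(F_n-E_n).\tag{5.1.1}$$

Put $C=A/J^{[q]}$ and $L=I^{[q]}C$. For $0\le n\le q$, put
$$M_n=L/(L\cap J^{q+n}C),\qquad U_n=J^nL.$$
By freeness over $B$, we have $l(C)=eq^2$, $l(J^{q+n}C)=e\binom{q-n}2$, and
$$I^{q+n}\cap J^{[q]}\subseteq J^{q+n-n_1}\cap J^{[q]}=J^{[q]}J^{n-n_1}.$$
So the surjection $I^{q+n}/I^{[q]}I^n\to I^{q+n}C/I^nL$ has kernel of length $O(q)$. Replacing ordinary powers of $I$ by those of $J$ also changes these lengths by $O(q)$, because $L$ has a bounded number of generators. Therefore
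$$F_n=e\tbinom{q-n}2-l(U_n)+O(q),\qquad E_n=eq^2-e\tbinom{q-n}2-l(M_n)+O(q).$$
Substitution into (5.1.1) gives
$$r-b=\frac13+\lim_{q\to\infty}\frac1{eq^3}\sum_{n=0}^q\big(l(M_n)-l(U_{q-n})\big).\tag{5.1.2}$$

Since $J^{2q}C=0$, the annihilator of $M_n$ kills $U_{q-n}$. Since $A$ is Cohen–Macaulay, $C$ embeds in $H^2_{\mathfrak m}(A)$. Lemma 5.1, with $\mu$ bounded and $N=O(q)$, gives $l(U_{q-n})\le l(M_n)+O(q)$. Hence $r\ge b+\frac13$.

Now suppose that $I$ has three generators. We can choose $J$ so that $I=(x,y,z)$, and then $L=z^qC$. A nonzero $B$-linear map $A\to B$ induces an $A$-linear injection $A\to\operatorname{Hom}_B(A,B)$ with torsion cokernel. The ring $B/(x^q,y^q)$ is Gorenstein. So reduction modulo $(x^q,y^q)$ gives an $A$-linear map $C\to\operatorname{Hom}_k(C,k)$ whose cokernel, and hence kernel, has length $O(q)$. In other words, there is a linear form $\varphi$ on $C$ such that the radical of the pairing $\varphi(vv')$ has dimension $O(q)$.

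The subspaces $J^{q+n}C$ and $J^{q-n}C$ are orthogonal, and their dimensions add up to $l(C)-O(q)$. Thus the first has codimension $O(q)$ in the orthogonal complement of the second. Consider the pairing
$$C\times J^{q-n}C\to k,\qquad(v,v')\mapsto\varphi(z^qvv').$$
Computed from the left, its rank is $l(M_n)+O(q)$. Computed from the right, it is $l(U_{q-n})+O(q)$. By (5.1.2), $r=b+\frac13$. □

## 6. SOME EXAMPLES AND BEST CONSTANTS

**Example 6.1.** By Theorem 3, every two-dimensional hypersurface satisfies
$$e_{HK}(R(\mathfrak m))=e_{HK}(R'(\mathfrak m))+\frac{e(A)}3.$$
Let $A=k[[x,y,z]]/(xy-z^{n+1})$. The value of $e_{HK}(R'(\mathfrak m))$ in [4, Example 2.4] then gives the answer to [4, Question 2.6]:
$$e_{HK}(R(\mathfrak m))=\frac83-\frac{2(n+2)}{3(n+1)^2}.$$

**Example 6.2.** For $d=2$, Theorem 1 shows that the conditions $a=b$, $b=g$ and $a=g$ are equivalent. For $d\ge3$ and large $n$, however, $I_{n,2n}$ has $a<b=g=1$.

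The domains $k+I_{n,n+1}$ have $g=1$ and $r\to c_0(d)$, and $c_0(d)<1$ for $d\ge3$. So the inequality $e_{HK}(G(\mathfrak m))\le e_{HK}(R(\mathfrak m))$, the first part of [4, Question 4.11], fails in these dimensions.

**Corollary 6.3.** *The least constant $C_d$ with $e_{HK}(R'(\mathfrak m))\le C_d\,e_{HK}(A)$ for all $A$ of dimension $d$ is*
$$C_d=\max_{0\le\tau\le1}\Big(1-\tau+\frac{d!\,\tau}{(1+\tau)^d-d\tau^d}\Big).$$
*In particular, $C_2=\frac32(\sqrt3-1)=1.098\ldots$*

*Proof.* By Theorem 1 and Lemma 2.4, it suffices to maximize $b/a$ along $\gamma$. For $\tau\ge1$ this ratio is decreasing. When $d=2$, the maximum occurs at $\tau=2-\sqrt3$. □

**Corollary 6.4.** *Let $\delta_d=\inf(r-b)$ and $\mu_d=\inf(r/b)$, taken over all pairs $(A,I)$ of dimension $d$. Then $\delta_2=\frac13$, $\mu_2=\frac43$, and*
$$\frac{2^{d+1}-\frac{14}5(\frac32)^d}{(d+1)!}<\delta_d\le\frac{2^{d+1}-\frac83(\frac32)^d}{(d+1)!}.$$
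*For all large $d$,*
$$1+\frac13\cdot\frac{2^d}{d!}\le\mu_d\le1+4\cdot\frac{2^d}{d!}.$$

*Proof.* The values for $d=2$ follow from Theorem 3 and $b\le1$; regular rings attain both. The upper bound for $\delta_d$ is Example 4.2 with $m=2$. The lower bound is Theorem 2 (2) with $s=\frac{d+1}{2d}$, since $2(1+\frac1{3d})^d<\frac{14}5$.

For this $s$ we have $\Lambda=1$ and $s\le\frac34$. On $\frac74<x<2$, the left side of (4.1.2) is at least $\frac12\min(\lambda,1)$, while $\eta=0$. Put $Z=\langle\min(\lambda,1)\mathbf 1_{7/4<x<2}\rangle$ and $D=H(2)-H(\frac74)$. For large $d$, the constant term in Theorem 2 (2) exceeds $(\frac74)^d/d!\ge H(\frac74)$. So the proof of that theorem gives
$$r-b\ge H(\tfrac74)+\tfrac12Z+o(1).$$
Profiles are non-increasing, so $b\le H(\frac74)+Z/D+o(1)$. Hence $r-b\ge\frac12Db$. Since $D\sim2^d/d!$, the lower bound for $\mu_d$ follows.

Finally, take $\tau=1/d$ in Example 3.2. In the limit $b\ge\tau$, and (3.2.1) gives $r-b\le c_0+\tau H(2+\tau)$. Thus
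$$\mu_d-1\le dc_0+\frac{(2+1/d)^d}{d!}<4\cdot\frac{2^d}{d!}.\qquad\square$$

The exact lower boundary for $(b,r)$ is left open, even for $d=2$. There, Theorem 2 (2) with $s=2b-1$ gives $r\ge1+\frac13(2b-1)^2$, and the Veronese subrings lie on this parabola. Theorem 3 replaces the parabola by the chord between the first two of these points.

**Question 6.5.** *For $d=2$, is the closure of the set of pairs $(b,r)$ equal to the closed convex hull of the points $\big(\frac12+\frac1{2m},\ 1+\frac1{3m^2}\big)$, $m\ge1$?*

## REFERENCES

1. I. Anderson, *Combinatorics of Finite Sets*, Oxford University Press, 1987.
2. J. Barría and P. R. Halmos, *Vector bases for two commuting matrices*, Linear and Multilinear Algebra **27** (1990).
3. K. Eto, *Multiplicity and Hilbert-Kunz multiplicity of monoid rings*, Tokyo J. Math. **25** (2002).
4. K. Eto and K. Yoshida, *Notes on Hilbert-Kunz multiplicity of Rees algebras*, Comm. Algebra **31** (2003); arXiv:math/0303035.
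5. H. Flenner, *Die Sätze von Bertini für lokale Ringe*, Math. Ann. **229** (1977).
6. M. Gerstenhaber, *On dominance and varieties of commuting matrices*, Ann. of Math. **73** (1961).
7. K. Goel, M. Koley and J. K. Verma, *Hilbert-Kunz function and Hilbert-Kunz multiplicity of some ideals of the Rees algebra*, arXiv:1911.03889.
8. L. H. Harper, *The morphology of partially ordered sets*, J. Combin. Theory Ser. A **17** (1974).
9. W. N. Hsieh and D. J. Kleitman, *Normalized matching in direct products of partial orders*, Studies in Appl. Math. **52** (1973).
10. C. Meng and A. Mukhopadhyay, *$h$-function, Hilbert-Kunz density function and Frobenius-Poincaré function*, arXiv:2310.10270.
11. P. Monsky, *The Hilbert-Kunz function*, Math. Ann. **263** (1983).
12. I. Smirnov, *Equimultiplicity in Hilbert-Kunz theory*, Math. Z. **291** (2019); arXiv:1608.07600.
13. W. D. Taylor, *Interpolating between Hilbert-Samuel and Hilbert-Kunz multiplicity*, J. Algebra **509** (2018).
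14. V. Trivedi, *A local Bertini theorem*, Comm. Algebra **22** (1994).
15. V. Trivedi, *Hilbert-Kunz density function and Hilbert-Kunz multiplicity*, Trans. Amer. Math. Soc. **370** (2018).
16. A. R. Wadsworth, *The algebra generated by two commuting matrices*, Linear and Multilinear Algebra **27** (1990).
17. K.-i. Watanabe and K. Yoshida, *Hilbert-Kunz multiplicity and an inequality between multiplicity and colength*, J. Algebra **230** (2000).
18. K.-i. Watanabe and K. Yoshida, *Hilbert-Kunz multiplicity of three-dimensional local rings*, Nagoya Math. J. **177** (2005).
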